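\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,setspace,sectsty,hyperref}
\sectionfont{\centering}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\soft}{\mathrm{soft}}
\newcommand{\stiff}{\mathrm{stiff}}
\newcommand{\Hper}{H^1_{\mathrm{per}}}
\newcommand{\Hhom}{\mathcal{H}_{\mathrm{hom}}}
\newcommand{\Aeps}{A_\eps^{(\tau)}}
\newcommand{\Beps}{B_\eps^{(\tau)}}
\newcommand{\Ahom}{\mathcal{A}_{\eps,\mathrm{hom}}^{(\tau)}}
\newcommand{\Rhom}{\mathcal{R}_{\eps,\mathrm{hom}}^{(\tau)}}
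\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{\LARGE\textbf{A HIGH-CONTRAST COMPOSITE WITH\\ ANNULAR INCLUSIONS:\\ A SHORT VARIATIONAL PROOF}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\noindent\textbf{Abstract:} Lim obtained norm-resolvent asymptotics for a periodic ``stiff-soft-stiff'' composite, with an $O(\eps^2)$ error that is uniform in the quasimomentum. We give an elementary proof of this theorem. We show that the homogenized operator comes from restricting the original quadratic form to a subspace. The error bound then follows from the Poincar\'e, trace and extension inequalities and a single energy estimate. The proof uses no boundary triples, perturbation theory or elliptic regularity, and it applies to Lipschitz interfaces and to all $\eps>0$.
\end{quotation}

\onehalfspacing

\section{Introduction}

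When the contrast between the phases of a periodic composite is of the order of the squared period, the soft phase resonates, and the medium has no description by a constant effective coefficient. Its resolvent can nevertheless be approximated in the operator norm. Cherednichenko, Ershova and Kiselev \cite{CEK} achieved an error of order $\eps^2$ by means of boundary triples, and Lim \cite{Lim} carried their method over to a composite with two stiff components. The purpose of this paper is to reach Lim's theorem by a much shorter route.

\subsection*{Problem outline}

The period cell $Q$ consists of a stiff core, a soft annulus around the core, and a stiff landscape around the annulus. Let $A_\eps=-\operatorname{div}(a_\eps\nabla\,\cdot)$ on $L^2(\R^d)$, where $a_\eps$ has period $\eps$ and equals $1$ on the stiff phase and $\eps^2$ on the soft phase. Rescaling and the Gelfand transform turn $A_\eps$ into a family of operators $\Aeps$ on $L^2(Q)$, with $\tau\in Q'=[-\pi,\pi)^d$. The main assertion of \cite[Theorem 7.3]{Lim} is that
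\[
 \big\|(\Aeps-z)^{-1}-(\Ahom-z)^{-1}P\big\|\le C\eps^2,
\]
uniformly in $\tau$ and in $z$ from a compact subset of $\C\setminus\R$. Here $\Ahom$ is an explicit self-adjoint operator on a subspace of $L^2(Q)$, and $P$ is the projection onto this subspace. On each stiff component, the subspace retains only the first Steklov eigenfunction.

Our proof rests on three observations.
\begin{enumerate}[label=(\Alph*)]
 \item $\Ahom$ is a \emph{Galerkin approximation} of $\Aeps$: its form is that of $\Aeps$, restricted to a subspace $V$.
 \item Every $u$ in the form domain differs from an element of $V$ by a function $w$ that is \emph{orthogonal to $V$ in the stiff energy}. Testing the error equation with such a $w$ removes the large coefficient $\eps^{-2}$.
 \item The stiff energy of $u$ controls the $H^1$ norm of $w$. The constant does not depend on $\tau$, because the inequalities that give this bound \emph{do not use periodicity}, so that $\tau$ can be gauged away in them.
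\end{enumerate}

\subsection*{Existing literature}

The homogenized operator, and in particular the decision to retain the first Steklov eigenfunctions, is due to \cite{CEK} for one stiff component and to \cite{Lim} for two. The proof in \cite{Lim} sets up four boundary triples, applies Krein's formula, and inverts an unbounded block $M$-operator asymptotically. It then simplifies the resulting generalized resolvent and constructs a self-adjoint dilation. Uniformity in $\tau$ requires a perturbation analysis of Dirichlet-to-Neumann maps and a continuous choice of eigenfunctions. Cherednichenko, Kiselev, Vel\v{c}i\'c and \v{Z}ubrini\'c \cite{CKVZ} apply the same scheme to elasticity. They also record the sesquilinear form of their coarser, $O(\eps)$, approximation \cite[Remark 6.11]{CKVZ}. We know of no earlier proof of Lim's theorem outside this scheme.

The work closest to ours in method is the variational theory of Cooper, Kamotski and Smyshlyaev \cite{CKS}. Its simplest approximation restricts the form to the \emph{kernel} of the stiff energy. This gives an $O(\eps^2)$ error when the stiff energy is coercive off its kernel uniformly in $\tau$, as it is for isolated stiff inclusions. For a connected stiff matrix this uniformity fails, and the estimates of \cite{CKS}, like the earlier ones of Cherednichenko and Cooper \cite{CC}, concern other approximations and are of order $\eps$. Our Theorem \ref{thm:estimate} adapts the energy argument for the kernel to a larger subspace.

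Several other ideas below are borrowed. Grubi\v{s}i\'c \cite{Grubisic} treats large coupling limits as Rayleigh--Ritz approximations. Galerkin orthogonality, and duality as a means of doubling a rate, are standard in finite element analysis \cite{Ciarlet}. Low Dirichlet-to-Neumann modes serve as coarse spaces in domain decomposition \cite{NXDS}. Observation (C) is a form of Neumann bracketing, a familiar tool for Floquet eigenvalues, used for high-contrast media in \cite{HL}.

\subsection*{Motivation for the variational setup}

On the landscape, the lowest Steklov eigenvalue is positive for $\tau\ne0$ but tends to zero with $\tau$. The corresponding mode is therefore outside the kernel of the stiff energy, and yet it cannot be neglected when $|\tau|$ is comparable to $\eps$. Instead of expanding this mode in $\tau$, we put it into the trial space as it stands. All that is then needed is a lower bound for the \emph{second} eigenvalue, and the Poincar\'e inequality supplies one.

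\subsection*{Main results}

\begin{itemize}
 \item Theorem \ref{thm:main} contains all four assertions of \cite[Theorem 7.3]{Lim}, for the same operator $\Ahom$. It holds for Lipschitz interfaces, for every $\eps>0$, and for every choice of first Steklov eigenfunctions.
 \item Corollary \ref{cor:dispersion} recovers the dispersion functions of \cite[Theorems 8.4 and 8.8]{Lim}, with no smallness condition on $\eps$.
\end{itemize}
We take only definitions from \cite{Lim}. The proofs use textbook material and nothing else.

\subsection*{Structure of paper}

Sections \ref{sect:prelim}--\ref{sect:setup} contain notation and definitions. The whole of the error analysis is in Section \ref{sect:asymp}. Section \ref{sect:identify} checks that our Galerkin operator is $\Ahom$ and computes its resolvent. The theorem is assembled in Section \ref{sect:result}, and Section \ref{sect:closer} treats the dispersion functions.

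\section{Preliminaries}\label{sect:prelim}

\subsection{Notation and assumptions}

Let $d\ge2$ and $Q=(0,1)^d$. Let $Q_1$ and $\Omega$ be Lipschitz domains with $\overline{Q_1}\subset\Omega$ and $\overline\Omega\subset Q$, and put
\[
 Q_\soft=\Omega\setminus\overline{Q_1},\qquad Q_2=Q\setminus\overline\Omega,\qquad Q_\stiff=Q_1\cup Q_2,\qquad \Gamma_1=\partial Q_1,\qquad \Gamma_2=\partial\Omega .
\]
The sets $Q_1$, $Q_\soft$, $Q_2$ are assumed connected. The indices $1$ and $2$ stand for ``stiff-int'' and ``stiff-ls'' in \cite{Lim}, where the interfaces are smooth.

We write $(\cdot,\cdot)_U$ and $\|\cdot\|_U$ for the inner product and norm of $L^2(U)$, and omit the subscript when $U=Q$. Inner products are linear in the first argument. Functions on a subset of $Q$ are viewed in $L^2(Q)$ through extension by zero. For $\tau\in Q'$ we set
\[
 D=\nabla+i\tau,\qquad \|u\|_{1,U}^2=\|u\|_U^2+\|Du\|_U^2 .
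\]
Most objects depend on $\tau$, and we usually suppress this. \textbf{From here on, the constants $C$ and $C_0$ depend only on $Q_1$ and $\Omega$.}

\subsection{Periodic Sobolev spaces}

The spaces $\Hper(Q)$ and $\Hper(Q_2)$ consist of the $H^1$ functions whose traces agree on opposite faces of $Q$. We put $\Hper(Q_1)=H^1(Q_1)$.

We need the Poincar\'e, trace and extension theorems for bounded Lipschitz sets \cite{Necas}, in the following form. For $j=1,2$ and $u\in H^1(Q_j)$,
\begin{align}
 \|u\|_{1,Q_j}&\le C\Big(\|Du\|_{Q_j}+\Big|\int_{\Gamma_j}e^{i\tau\cdot x}u\Big|\Big),\label{eq:poincare}\\
 \|u\|_{\Gamma_j}&\le C\|u\|_{1,Q_j},\label{eq:trace}
\end{align}
and the trace map $H^1(Q_j)\to L^2(\Gamma_j)$ is compact. Every $w\in H^1(Q_\stiff)$ has an extension $w\in H^1(Q)$ with
\begin{equation}\label{eq:extension}
 \|w\|_{1,Q}\le C\|w\|_{1,Q_\stiff}.
\end{equation}
For $\tau=0$ these are the classical statements. They assume no periodicity, so we may apply them to $e^{i\tau\cdot x}u$ and $e^{i\tau\cdot x}w$. Since $\nabla(e^{i\tau\cdot x}u)=e^{i\tau\cdot x}Du$, this proves them for every $\tau$ \emph{with the same constants}. Note that $\overline{Q_\soft}$ does not meet $\partial Q$, so the extension lies in $\Hper(Q)$ whenever $w|_{Q_2}\in\Hper(Q_2)$.

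\section{Problem formulation}

Recall the representation theorem \cite[Chapter VI, \S2]{Kato}. A closed, densely defined, non-negative form $\mathfrak t$ determines a non-negative self-adjoint operator $T$. For $u\in\mathcal D(\mathfrak t)$, one has $u\in\mathcal D(T)$ and $Tu=f$ exactly when $\mathfrak t(u,\phi)=(f,\phi)$ for all $\phi\in\mathcal D(\mathfrak t)$.

\begin{defn}
For $\eps>0$ and $\tau\in Q'$, let $\Aeps$ be the operator on $L^2(Q)$ determined by the form
\[
 \mathfrak a(u,\phi)=(Du,D\phi)_{Q_\soft}+\eps^{-2}(Du,D\phi)_{Q_\stiff},\qquad u,\phi\in\Hper(Q).
\]
\end{defn}

This is the ``main model operator'' of \cite[Section 3]{Lim}. Our task is to approximate its resolvent uniformly in $\tau$.

\section{Variational setup}\label{sect:setup}

\subsection{The first Steklov eigenfunctions}

\begin{defn}
For $j=1,2$, let
\begin{equation}\label{eq:min}
 \nu_j=\min\big\{\|Du\|_{Q_j}^2:\ u\in\Hper(Q_j),\ \|u\|_{\Gamma_j}=1\big\}.
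\end{equation}
Fix any minimizer $\Psi_j$, and let $\psi_j$ be its trace on $\Gamma_j$.
\end{defn}

The minimum is attained, because a minimizing sequence is bounded in $H^1$ by \eqref{eq:poincare} and the trace map is compact. The Euler--Lagrange equation is
\begin{equation}\label{eq:steklov}
 (Du,D\Psi_j)_{Q_j}=\nu_j\,(u,\psi_j)_{\Gamma_j}\qquad\text{for all }u\in\Hper(Q_j).
\end{equation}
This is the weak form of the Steklov problem $D\cdot D\Psi_j=0$ in $Q_j$, $n\cdot D\Psi_j=\nu_j\psi_j$ on $\Gamma_j$. Any eigenvalue of this problem equals the Rayleigh quotient of its eigenfunction. Hence $\nu_j$ is the lowest eigenvalue, and its normalized eigenfunctions are exactly the minimizers. In \cite{Lim} the Dirichlet-to-Neumann map carries a minus sign, so $(-\nu_j,\psi_j,\Psi_j)$ is what is called $(\mu_1,\psi_1,\Psi_1)$ there, for the component $Q_j$. On the core, $\nu_1=0$ and $\Psi_1$ is a multiple of $e^{-i\tau\cdot x}$.

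\subsection{The restricted form}

\begin{defn}
Let
\[
 \Hhom=L^2(Q_\soft)\oplus\C\Psi_1\oplus\C\Psi_2,\qquad V=\Hper(Q)\cap\Hhom,
\]
and let $P$ be the orthogonal projection of $L^2(Q)$ onto $\Hhom$. Let $\Beps$ be the operator on $\Hhom$ determined by the restriction of $\mathfrak a$ to $V$.
\end{defn}

The space $V$ is closed in $\Hper(Q)$. It is dense in $\Hhom$, since it contains $C_c^\infty(Q_\soft)$ and, by \eqref{eq:extension}, an extension from $Q_\stiff$ of each $c_1\Psi_1+c_2\Psi_2$. Thus $\Beps$ is well defined, non-negative and self-adjoint.

\section{Norm-resolvent asymptotics}\label{sect:asymp}

\subsection{Decomposing the form domain}

\begin{lem}\label{lem:split}
There is a constant $C_0$ such that for every $u\in\Hper(Q)$ one can find $w\in\Hper(Q)$ with
\[
 u-w\in V,\qquad (Dv,Dw)_{Q_\stiff}=0\ \text{ for all }v\in V,\qquad \|w\|_{1,Q}\le C_0\|Du\|_{Q_\stiff}.
\]
\end{lem}

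\begin{proof}
On $Q_j$ put $w=u-(u,\psi_j)_{\Gamma_j}\Psi_j$, and extend $w$ to $Q$ by \eqref{eq:extension}. Then $u-w\in V$. By construction and by \eqref{eq:steklov},
\begin{equation}\label{eq:orth}
 (w,\psi_j)_{\Gamma_j}=0,\qquad (Dw,D\Psi_j)_{Q_j}=0 .
\end{equation}
This gives the second property, and also $\|Dw\|_{Q_j}\le\|Du\|_{Q_j}$.

We claim that $\|w\|_{\Gamma_j}\le C\|Dw\|_{Q_j}$. By homogeneity we may assume $\|w\|_{\Gamma_j}=1$, so that $\nu_j\le\|Dw\|_{Q_j}^2$ by \eqref{eq:min}. Choose a unit vector $(\alpha,\beta)\in\C^2$ for which $y=\alpha\Psi_j+\beta w$ satisfies the single linear condition $\int_{\Gamma_j}e^{i\tau\cdot x}y=0$. Then \eqref{eq:orth}, \eqref{eq:trace} and \eqref{eq:poincare} give
\[
 1=\|y\|_{\Gamma_j}^2\le C\|Dy\|_{Q_j}^2=C\big(|\alpha|^2\nu_j+|\beta|^2\|Dw\|_{Q_j}^2\big)\le C\|Dw\|_{Q_j}^2,
\]
which is the claim.

The claim and \eqref{eq:poincare} yield $\|w\|_{1,Q_j}\le C\|Dw\|_{Q_j}\le C\|Du\|_{Q_j}$. The third property now follows from \eqref{eq:extension}.
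\end{proof}

\subsection{The energy estimate}

\begin{thm}\label{thm:estimate}
For all $\eps>0$ and $\tau\in Q'$,
\begin{equation}\label{eq:minusone}
 0\le(\Aeps+1)^{-1}-(\Beps+1)^{-1}P\le4C_0^2\eps^2
\end{equation}
as operators on $L^2(Q)$. If $z\in\C$ is at distance at least $\sigma>0$ from the spectra of $\Aeps$ and $\Beps$, then
\begin{equation}\label{eq:allz}
 \big\|(\Aeps-z)^{-1}-(\Beps-z)^{-1}P\big\|\le4C_0^2\Big(1+\frac{|z+1|}{\sigma}\Big)^2\eps^2 .
\end{equation}
\end{thm}

\begin{proof}
Equip $\Hper(Q)$ with the inner product $\langle u,\phi\rangle_\eps=\mathfrak a(u,\phi)+(u,\phi)$ and its norm $\|\cdot\|_\eps$. Given $f\in L^2(Q)$, put
\[
 u=(\Aeps+1)^{-1}f,\qquad v=(\Beps+1)^{-1}Pf\in V,\qquad r=u-v .
\]
Then $\langle u,\phi\rangle_\eps=(f,\phi)$ for all $\phi\in\Hper(Q)$, and $\langle v,\phi\rangle_\eps=(f,\phi)$ for all $\phi\in V$. Hence $r$ is orthogonal to $V$ in this inner product, and the choice $\phi=v$ shows that $\|v\|_\eps\le\|f\|$.

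Let $w$ be the function that Lemma \ref{lem:split} assigns to $r$. We have $r-w\in V$, and the term with $\eps^{-2}$ in $\langle v,w\rangle_\eps$ vanishes. Therefore
\begin{align*}
 \|r\|_\eps^2=\langle r,w\rangle_\eps&=(f,w)-(Dv,Dw)_{Q_\soft}-(v,w)\\
 &\le\big(\|f\|+\|v\|_\eps\big)\|w\|_{1,Q}\le2C_0\|f\|\,\|Dr\|_{Q_\stiff}\le2C_0\,\eps\,\|f\|\,\|r\|_\eps .
\end{align*}
So $\|r\|_\eps\le2C_0\eps\|f\|$. Since $(f,r)=\langle u,r\rangle_\eps=\|r\|_\eps^2$, this proves \eqref{eq:minusone}.

Both $R_A(z)=(\Aeps-z)^{-1}$ and $R_B(z)=(\Beps-z)^{-1}P$ satisfy the first resolvent identity, and so
\[
 R_A(z)-R_B(z)=\big(I+(z+1)R_A(z)\big)\big(R_A(-1)-R_B(-1)\big)\big(I+(z+1)R_B(z)\big).
\]
Each outer factor has norm at most $1+|z+1|/\sigma$, which gives \eqref{eq:allz}.
\end{proof}

\section{Identifying the homogenized operator}\label{sect:identify}

No estimates remain to be proved. In this section $\eps$ and $\tau$ are fixed, and we compare $\Beps$ with the formulas of \cite{Lim}.

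\subsection{Domain and action}

Let $A_0$ be the operator on $L^2(Q_\soft)$ determined by the form $(Du,D\phi)_{Q_\soft}$ on $H^1_0(Q_\soft)$. Multiplication by $e^{i\tau\cdot x}$ turns it into the Dirichlet Laplacian, so its spectrum is discrete and positive. Identify $\C\psi_1\oplus\C\psi_2$ with $\C^2$. For $c\in\C^2$, let $\Pi_\soft c\in H^1(Q_\soft)$ be the solution of the Dirichlet problem
\begin{equation}\label{eq:harmonic}
 (D\Pi_\soft c,D\phi)_{Q_\soft}=0\ \text{ for all }\phi\in H^1_0(Q_\soft),\qquad \Pi_\soft c=c_j\psi_j\ \text{ on }\Gamma_j .
\end{equation}
Define a bijection $\Pi_\stiff:\C^2\to\C\Psi_1\oplus\C\Psi_2$ and two Hermitian $2\times2$ matrices by
\begin{gather*}
 \Pi_\stiff c=c_1\Psi_1+c_2\Psi_2,\qquad \Lambda_\stiff=-\eps^{-2}\diag(0,\nu_2),\\
 (\Lambda_\soft c,c')_{\C^2}=-(D\Pi_\soft c,D\Pi_\soft c')_{Q_\soft}.
\end{gather*}
These are the truncated lifts and Dirichlet-to-Neumann maps of \cite[Definition 6.12]{Lim}, with $\Lambda_\soft$ written through Green's formula. Put $\Pi=\Pi_\soft+\Pi_\stiff:\C^2\to\Hhom$ and $\Lambda=\Lambda_\soft+\Lambda_\stiff$.

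\begin{defn}[{\cite[Definition 6.17]{Lim}}]\label{defn:ahom}
For $u=A_0^{-1}g+\Pi_\soft c$ with $g\in L^2(Q_\soft)$ and $c\in\C^2$, set
\[
 \gamma_0u=c,\qquad \gamma_1u=\Pi_\soft^*g+\Lambda_\soft c .
\]
The \emph{homogenized operator} $\Ahom$ on $\Hhom$ is defined on all the functions $u+\Pi_\stiff c$ of this form, by
\begin{equation}\label{eq:action}
 \Ahom(u+\Pi_\stiff c)=g-(\Pi_\stiff^*)^{-1}\big(\gamma_1u+\Lambda_\stiff c\big).
\end{equation}
\end{defn}

\begin{prop}\label{prop:same}
$\Ahom=\Beps$.
\end{prop}

\begin{proof}
The traces of $\Pi_\soft c$ and $\Pi_\stiff c$ agree on both interfaces, so $V=H^1_0(Q_\soft)\dotplus\Pi\C^2$. By \eqref{eq:min} and \eqref{eq:harmonic}, the form is diagonal in this decomposition:
\[
 \mathfrak a(u_0+\Pi c,\ \phi_0+\Pi c')=(Du_0,D\phi_0)_{Q_\soft}-(\Lambda c,c')_{\C^2}.
\]
Let $F=g+\widehat g\in\Hhom$, with soft part $g$ and stiff part $\widehat g$. Varying $\phi_0$ and $c'$ separately, we see that $u_0+\Pi c$ lies in $\mathcal D(\Beps)$ and is mapped to $F$ if and only if
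\begin{equation}\label{eq:system}
 u_0=A_0^{-1}g,\qquad -\Lambda c=\Pi^*F .
\end{equation}
The second equation says that $\widehat g=-(\Pi_\stiff^*)^{-1}(\Pi_\soft^*g+\Lambda c)$. So \eqref{eq:system} is exactly Definition \ref{defn:ahom}.
\end{proof}

\subsection{The resolvent}

For $z\in\rho(A_0)$, let $R_0(z)$ be $(A_0-z)^{-1}$, extended by zero on $L^2(Q_\stiff)$. Set
\begin{align*}
 S(z)&=(I+zR_0(z))\Pi_\soft, & M(z)&=\Lambda_\soft+z\Pi_\soft^*S(z),\\
 T(z)&=S(z)+\Pi_\stiff, & N(z)&=\Lambda_\stiff+z\Pi_\stiff^*\Pi_\stiff+M(z).
\end{align*}
Equivalently, $T(z)=(I+zR_0(z))\Pi$ and $N(z)=\Lambda+z\Pi^*T(z)$.

\begin{prop}\label{prop:resolvent}
For $z\in\rho(A_0)\cap\rho(\Ahom)$, the $2\times2$ matrix $N(z)$ is invertible, and
\begin{equation}\label{eq:resolvent}
 (\Ahom-z)^{-1}=R_0(z)-T(z)N(z)^{-1}T(\bar z)^*\qquad\text{on }\Hhom .
\end{equation}
\end{prop}

\begin{proof}
For $U=u_0+\Pi c$, the equation $(\Ahom-z)U=f$ is \eqref{eq:system} with $F=f+zU$. The first half of \eqref{eq:system} is equivalent to $u_0=R_0(z)(f+z\Pi c)$, that is, to $U=R_0(z)f+T(z)c$. The second half then reads $N(z)c=-T(\bar z)^*f$. In particular, if $N(z)c=0$, then $T(z)c$ lies in $\ker(\Ahom-z)=\{0\}$. Its stiff part is $\Pi_\stiff c$, so $c=0$. Thus $N(z)$ is invertible, and \eqref{eq:resolvent} follows.
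\end{proof}

To write this in the block form of \cite{Lim}, put
\[
 R(z)=R_0(z)-S(z)N(z)^{-1}S(\bar z)^*,\qquad X(z)=\gamma_0\big[R(z)-R_0(z)\big].
\]
Since $\gamma_0S(z)=I$ and $N(\bar z)^*=N(z)$, we have $X(z)=-N(z)^{-1}S(\bar z)^*$ and $X(\bar z)^*=-S(z)N(z)^{-1}$. Splitting $\Hhom$ into its soft and stiff parts therefore turns the right side of \eqref{eq:resolvent} into
\begin{equation}\label{eq:block}
 \Rhom(z)=\begin{pmatrix} R(z) & X(\bar z)^*\,\Pi_\stiff^*\\[2pt] \Pi_\stiff X(z) & \Pi_\stiff\,\gamma_0X(\bar z)^*\,\Pi_\stiff^*\end{pmatrix}.
\end{equation}
These are the formulas for $\Rhom(z)$ and for its top left entry that close \cite[Section 6.2]{Lim}, where $\gamma_0$ is denoted by $k^{(\tau)}(z)$.

\section{Homogenization result}\label{sect:result}

For a compact set $K\subset\C$ and $\sigma>0$, let $K_\sigma=\{z\in K:\dist(z,\R)\ge\sigma\}$.

\begin{thm}[Fibre-wise homogenization; cf.\ {\cite[Theorem 7.3]{Lim}}]\label{thm:main}
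For every $\eps>0$ and $\tau\in Q'$, the following hold.
\begin{enumerate}[label=(\roman*)]
 \item For all $z\in K_\sigma$,
 \[
  \big\|(\Aeps-z)^{-1}-(\Ahom-z)^{-1}P\big\|_{L^2(Q)\to L^2(Q)}\le4C_0^2\Big(1+\frac{|z+1|}{\sigma}\Big)^2\eps^2,
 \]
 where $C_0$ depends only on the geometry. So the error is $O(\eps^2)$, uniformly in $z\in K_\sigma$ and $\tau\in Q'$.
 \item $(\Ahom-z)^{-1}=\Rhom(z)$ for all $z\in\rho(\Ahom)$. If $z$ is an eigenvalue of $A_0$, then \eqref{eq:block} is understood by continuity.
 \item $\Ahom$ is self-adjoint on $\Hhom$, and its null extension to $L^2(Q)$ is symmetric.
 \item The space $\Hhom$, the domain of $\Ahom$, and the components of its action in $L^2(Q_\soft)$ and $\C\Psi_1$ do not depend on $\eps$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:same}, $\Ahom$ is the self-adjoint operator $\Beps$. This gives (iii), and (i) is then Theorem \ref{thm:estimate}. Part (ii) is Proposition \ref{prop:resolvent} with \eqref{eq:block}, since the eigenvalues of $A_0$ are isolated and the resolvent is continuous on $\rho(\Ahom)$. Finally, $\eps$ enters Definition \ref{defn:ahom} only through $\Lambda_\stiff$, which contributes the term $\eps^{-2}\nu_2c_2\|\Psi_2\|^{-2}\Psi_2$ to \eqref{eq:action}. This proves (iv).
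\end{proof}

\begin{rmk}
The order $\eps^2$ in \eqref{eq:minusone} is sharp for each $\tau$. Fix $\chi\in C_c^\infty(Q_1)$ with $\int\chi=0$ and $\|\chi\|=1$, and let $f=e^{-i\tau\cdot x}\chi$. Then $Pf=0$. The function $u=(\Aeps+1)^{-1}f$ satisfies $1=\langle u,f\rangle_\eps\le\|u\|_\eps\|f\|_\eps$, and hence $(f,u)=\|u\|_\eps^2\ge\eps^2/(\eps^2+\|\nabla\chi\|^2)$.
\end{rmk}

\section{A closer look at the homogenized operator}\label{sect:closer}

In the orthonormal basis $\widehat\Psi_j=\Psi_j/\|\Psi_j\|$, the map $\Pi_\stiff$ has the matrix $G=\diag(\|\Psi_1\|,\|\Psi_2\|)$. For $z\notin\R$, set
\[
 \mathsf K=-G^{-1}\big(\Lambda_\stiff+M(z)\big)G^{-1}.
\]
Let $e_1,e_2$ be the standard basis of $\C^2$. Since $\gamma_1S(z)=M(z)$, formula \eqref{eq:action} shows that $\mathsf K_{jk}$ is the $\widehat\Psi_j$-coordinate of $\|\Psi_k\|^{-1}\Ahom T(z)e_k$. In terms of these four numbers, the dispersion functions of \cite[Section 8]{Lim} are
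\[
 K_j(\tau,z)=\mathsf K_{jj}+\frac{\mathsf K_{jk}\mathsf K_{kj}}{z-\mathsf K_{kk}},\qquad\{j,k\}=\{1,2\}.
\]

\begin{cor}\label{cor:dispersion}
For all $\eps>0$, $\tau\in Q'$ and $z\notin\R$, the numbers $K_j(\tau,z)$ are well defined, and
\[
 \big((\Ahom-z)^{-1}\widehat\Psi_j,\widehat\Psi_j\big)=\big(K_j(\tau,z)-z\big)^{-1},\qquad j=1,2 .
\]
\end{cor}

\begin{proof}
By \eqref{eq:resolvent}, the stiff block of the resolvent is $-GN(z)^{-1}G=(\mathsf K-z)^{-1}$. By Cramer's rule, its $j$th diagonal entry is $(\mathsf K_{kk}-z)/\det(\mathsf K-z)$. By self-adjointness, this entry has imaginary part $\operatorname{Im}z\,\|(\Ahom-z)^{-1}\widehat\Psi_j\|^2\ne0$. Hence $\mathsf K_{kk}\ne z$, and the reciprocal of the entry is $K_j(\tau,z)-z$.
\end{proof}

\end{document}
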